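\documentclass[prl,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\alat}{a_{\rm lat}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Single-Spin Addressing at the Resolution Limit without Motional Heating}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Individual spins in an optical lattice can be selected by combining a local light shift with a global microwave field. The light also exerts a force, which couples the spin to the motion of the atom and causes heating and crosstalk.
Here we show theoretically that this coupling does not limit the resolution. In a uniform gradient $F$, we flip all spins within a distance $rd$ of a chosen position and spare all spins beyond $d$, with a total error $p$ that includes vibrational excitation. For small $d$ and $p$ the sequence takes the time $\hbar\ln(1/p)/[\gamma(r)Fd]$ to leading order, with an explicit constant $\gamma(r)$, and we prove that no sequence is faster to this order. The result holds for anharmonic wells and for $d$ far below the width of the atomic wave function. The number of light pulses grows as $\ln^2(1/d)$, compared with $1/d$ for the optimal composite pulses known for atoms at rest. For a 600\,nm beam and a 532\,nm lattice, we also derive a seven-pulse sequence whose error, for ideal microwave rotations, is below $4\times10^{-5}$ per atom. The method extends to arbitrary single-qubit gates in two dimensions.
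\end{abstract}

\maketitle

Control of single particles inside a dense array is a basic requirement for quantum simulation and quantum computation with neutral atoms \cite{Saffman}. Short lattice periods give strong tunnelling and exchange couplings, but they bring the atoms closer together than the size of a laser focus. Following earlier proposals \cite{Weiss,Zhang}, Weitenberg \emph{et al.} overcame this difficulty by shifting one atom of a Mott insulator into resonance with a microwave sweep \cite{Weitenberg}. With 25\,ms of illumination per site, they measured a spin-flip fidelity of 95\% and a flat-top profile of 330\,nm width with 50\,nm edges. After the addressing, 87\% of the atoms were in the vibrational ground state. This raises the question of how sharp, accurate and fast such an operation can be if it must not heat the atoms.

Addressing has since advanced in several directions. Shaped microwave pulses have produced robust site-resolved gates in a one-dimensional lattice \cite{Lee}, and local gates based on light shifts have reached fidelities of 99.6\% to 99.9\% at spacings of several micrometres \cite{Wang,Radnaev}. For atoms at fixed positions, optimal profiles follow from the Shinnar--Le\,Roux method \cite{Pauly} and from the composite gates of Low, Yoder and Chuang \cite{Low}, which are the closest precursors of this work. Motional errors have been reduced by cancelling low orders in the Lamb--Dicke parameter \cite{Recoil,VanDamme} and by numerically trained pulses \cite{Park}. To our knowledge, no scheme has been shown to reach the optimal resolution while making the motional error arbitrarily small.

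Here we construct such a scheme and prove that it is asymptotically optimal. The microwave acts only in the dark, where it does not couple to the motion, and the light is switched adiabatically. Applied to the known optimal sequences, this would require a number of slow ramps proportional to the inverse resolution. Our main tool is a pulse block that reduces this number exponentially and asymptotically adds nothing to the precession time. All results are analytical, and the proofs are given in the Appendix.

\section*{Theoretical setup}
We consider one atom per site in a lattice deep enough to neglect tunnelling. With $\hbar=1$, each atom evolves under
\begin{equation}\label{eq:H}
H(t)=H_{\rm m}+\lambda(t)V({\bf r})\ket{1}\!\bra{1}+\tfrac12{\bf h}(t)\cdot\boldsymbol{\sigma}.
\end{equation}
Here $H_{\rm m}$ describes the motion in a bounded cell with hard walls and an arbitrary bounded potential. The addressing light produces the potential $V$ at full power and has relative intensity $0\le\lambda\le1$. The microwave field ${\bf h}$ is common to all atoms, and we assume that in the dark it performs any spin rotation exactly within a time $t_{\rm MW}$. Photon scattering and technical noise are not included.

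Let $\phi(\lambda)$ and $E(\lambda)$ be the ground state and energy of $H_{\rm m}+\lambda V$, with $E(0)=0$. We need only two properties of the wells. The gap above $E(\lambda)$ is at least $\omega$ for all $\lambda$, and $V$ varies by at most $W$ across a cell. We write $\kappa=1+W/\omega$, which may be large. The wells may differ from each other, and their shapes need not be known.

Atoms are selected by the detuning $\xi=E(1)-\nu$ of their light shift from a chosen value $\nu$. For a resolution $g$, a range $\Delta\ge2g$ and a fixed ratio $0<r<1$, we define
\begin{equation}\label{eq:spec}
\text{targets: }|\xi|\le rg,\qquad
\text{spectators: }g\le|\xi|\le\Delta .
\end{equation}
The flat top of relative width $r$ provides tolerance to pointing and intensity errors. All atoms start in $\ket{0}\phi(0)$. A sequence has error at most $p$ if every target ends in $\ket{1}\phi(0)$, and every spectator in $\ket{0}\phi(0)$, with probability at least $1-p$. Failed flips, crosstalk and heating are thus counted together.

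\section*{Addressing with few light pulses}
If light and microwave are applied together, a pulse that is resonant at one position can drive a vibrational sideband at another. In Ref.~\cite{Weitenberg}, the 70\,kHz light shift exceeds the 30\,kHz vibrational frequency. On the steepest part of that beam, a harmonic estimate gives a sideband with about a quarter of the carrier Rabi frequency. This ratio does not improve for longer pulses. We therefore alternate light pulses with rotations in the dark, as is done for local phase gates \cite{Radnaev}, and build the sequence in three steps.

First, we generate a pure spin precession. The light is ramped up, held for a time $t$ and ramped down. A second pulse with the same ramps and no hold time is enclosed between two $\pi$ rotations. Both spin components then collect the same unknown ramp phase. After a global rotation that removes $\nu t$, the net operation is $\exp(-i\xi t\ket{1}\!\bra{1})$, and the motion returns to its ground state. Two more $\pi$ rotations reverse the sense of precession. An amplitude error $\varepsilon$ requires ramps of duration $O[(\kappa/\omega)\ln^2(\kappa/\varepsilon)]$ (see Appendix).

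Second, we remove aliasing. A sequence of equal precession periods $\tau$ \cite{Pauly,Low} has a response that repeats in $\xi$ with period $2\pi/\tau$, as is familiar from pulse trains in magnetic resonance \cite{Morris}. Keeping these copies away from the spectators requires $\tau<2\pi/\Delta$, and hence of order $(\Delta/g)\ln(1/p)$ periods. We use instead the following block $M$, with $J=\lceil\log_2(\Delta/g)\rceil$ and a small angle $\delta\le1/(2J+4)$.

The Bloch vector, initially along $x$, is raised above the equator by a rotation through $J\alpha$ about the $y$ axis, where $\sin\alpha=2\delta$. It then precesses for $J+1$ periods $\tau_k=2^k\tau_0$, $k=0,\dots,J$, whose sum is
\begin{equation}\label{eq:tau}
\tau=\frac{\delta}{(1-26\delta^2)\,g}.
\end{equation}
Between successive periods it is tilted back by $\alpha$. For $\xi=0$ it returns to its starting point. In general it misses this point by an angle $\theta(\xi)$, which satisfies (see Appendix)
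\begin{equation}\label{eq:block}
\theta\le|\xi|\tau\ \text{ for all }\xi,\qquad
\theta\ge\delta\ \text{ for }g\le|\xi|\le\Delta .
\end{equation}
The reason is that a tilt lowers the vector by the full angle $\alpha$ only at zero longitude. At a large detuning, one of the doubling periods turns the vector far from this longitude, and the later tilts cannot make up the loss. Doubling periods are known from phase estimation \cite{Kitaev}, but here they act without measurements or auxiliary qubits. Since $\delta\simeq g\tau$, the block separates the nearest spectators almost as fast as free precession.

Third, we amplify the difference between $\theta\lesssim r\delta$ and $\theta\ge\delta$. We apply $M$ and $M^\dagger$ alternately, $L$ times in total, with rotations about $x$ in between \cite{Low,Gilyen}. The flip probability is then a polynomial in $\cos^2(\theta/2)$, whichever direction the vector was displaced in. For a suitable polynomial the error falls exponentially in $L\delta$, at a rate arbitrarily close to
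\begin{equation}\label{eq:gamma}
\gamma(r)=\int_r^{c}\frac{(c^2-v^2)\,dv}{\sqrt{(v^2-r^2)(1-v^2)}} .
\end{equation}
Here $c\in(r,1)$ is fixed by requiring the same integral from $r$ to 1 to vanish. Equivalently, $\gamma$ is the maximum of Jacobi's zeta function of modulus $\sqrt{1-r^2}$. It tends to 1 as $r\to0$, and $\gamma(1/2)\simeq0.25$. Rates of this kind are classical in polynomial approximation on disjoint intervals \cite{Fuchs,Eremenko}.

Together, the three steps give our main result. For every $\eta>0$ there is a constant $C$, depending only on $r$ and $\eta$, such that any error $p\le1/2$ is reached with $N$ light pulses in a total time $T$, where
\begin{subequations}\label{eq:main}
\begin{align}
N&\le C J^2\ln(1/p),\label{eq:N}\\
T&\le\frac1g\left[\frac{1+\eta}{\gamma(r)}\ln\frac1p+C\right]\nonumber\\
&\quad+CN\left[\frac{\kappa}{\omega}\ln^2\frac{\kappa N}{p}+t_{\rm MW}\right].\label{eq:T}
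\end{align}
\end{subequations}
The factor $\Delta/g$ in the pulse number has been replaced by the square of its logarithm. The motion enters only through the last term, which depends on the resolution only through logarithms.

\section*{Resolution limit}
To express the result in terms of distances, consider identical wells displaced by $X$ along $x$, so that they see the potential $V({\bf r}+X{\bf e}_x)$. Targets have $|X|\le rd$ and spectators have $d\le|X|\le X_0$, with $X_0$ fixed. Let $V$ be analytic near the cell, as is the case for a freely propagating light field, with $0\le\partial_xV\le F$ across the cell at $X=0$.

A faster scheme might conceivably use the motion as a resource, or tolerate heating. We show in the Appendix that neither helps. Any controls $\lambda(t)$ and ${\bf h}(t)$ that flip the targets with probability at least $1-p$, and the spectators with probability at most $p$, need a time
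\begin{equation}\label{eq:lower}
T\ge[1-o(1)]\,\frac{\ln(1/p)}{\gamma(r)Fd}
\end{equation}
as $p,d\to0$. This holds for unlimited microwave power and for any initial and final motional states.

In a uniform gradient, $\xi=FX$ exactly, whatever the shape of the well. Then $g=Fd$ and $J=O[\ln(1/d)]$. The last term of Eq.~(\ref{eq:T}) becomes negligible as $d\to0$, even if $\ln(1/p)$ grows as fast as $d^{-1/3}$. In this regime the two bounds meet. Restoring $\hbar$, the shortest addressing time for $p,d\to0$ is
\begin{equation}\label{eq:law}
T_{\rm min}=[1+o(1)]\,\frac{\hbar\ln(1/p)}{\gamma(r)Fd}.
\end{equation}
Neither the mass nor the trap frequency appears. In particular, the width of the wave function is not a limit, because the sequence responds to the energy of the ground state, which is sharply defined.

For a curved beam profile, take $\nu=E(1)$ at $X=0$ and suppose that $\xi(X)$ is strictly increasing for $|X|\le X_0$. By the Hellmann--Feynman theorem, its slope at $X=0$ is the average $\bar F$ of $\partial_xV$ in the state $\phi(1)$. Our sequence then attains Eq.~(\ref{eq:law}) with $\bar F$ in place of $F$, and is optimal up to the factor $F/\bar F$.

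\section*{Spin-flip fidelity}
The constants in Eq.~(\ref{eq:main}) are not optimised, and the ramps dominate at coarse resolution. We therefore treat the geometry of Ref.~\cite{Weitenberg} separately, with explicit numbers. We take $^{87}$Rb atoms in a square lattice with $\alat=532$\,nm and a Gaussian beam of 600\,nm full width at half maximum. The beam points at the target with an unknown offset of up to $0.1\,\alat$. We assume only that each ground state is centred on its site and that the vibrational gap in the dark is at least $2\pi\times25$\,kHz.

At this contrast, one light pulse can serve as the block $M$. We use seven $\sin^2$ pulses of 1.5\,ms each, with a peak light shift of 0.76\,kHz. For the target and for every other atom of the lattice we obtain (see Appendix)
\begin{equation}\label{eq:number}
p<4\times10^{-5}.
\end{equation}
This bound includes anharmonicity, all vibrational levels and the worst pointing offset. The light is on for 10.5\,ms, and its time-integrated intensity is about 350 times smaller than in Ref.~\cite{Weitenberg}.

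Equation~(\ref{eq:number}) is a bound within the model (\ref{eq:H}) and should not be read as a measured fidelity. The 5\% error of Ref.~\cite{Weitenberg} was attributed to the microwave transfer. Our sequence would need accurate global rotations, for which errors below $10^{-4}$ have been reached in other atom arrays \cite{Sheng}. It also needs a stable magnetic field. A static offset cancels if each precession is balanced by an equally long dark interval between $\pi$ rotations, which doubles the duration.

\section*{Coherent gates in two dimensions}
The flip sequence $U$ leaves detuning-dependent phases, which matter if the atoms carry quantum information. They cancel in
\begin{equation}\label{eq:gate}
G=e^{i\beta\sigma_z}\,U^\dagger e^{-i\beta\sigma_z}U,
\end{equation}
where $U^\dagger$ is obtained by reversing the order and sense of all rotations and precessions. If the spin part of $U$ has error $q$, then $U^\dagger\sigma_zU$ is within $2\sqrt q$ of $-\sigma_z$ for targets and of $\sigma_z$ for spectators. Hence $G$ is within $2\sqrt q$ of $e^{2i\beta\sigma_z}$ and of the identity, respectively. Conjugation by a global rotation gives any single-qubit gate in the time $2T$. The ramp errors add as before, so the error probability is $O(p)$ for every input state.

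A single gradient selects a line. To select a point, we apply gates $G_x$ and $G_y$ with uniform gradients along $x$ and $y$, in the combination $G_xG_yG_x^\dagger G_y^\dagger$. This is close to the identity whenever either factor is, and every element of SU(2) is such a commutator. Any gate can thus be applied within $|X|,|Y|\le rd$ in the time $8T$, while all atoms with $|X|\ge d$ or $|Y|\ge d$ keep their spin and motional state up to an error $O(p)$. The size of the array enters only through $J$.

\section*{Discussion}
We have determined, to leading order, the shortest time in which a gradient and a global microwave field can flip a trapped spin with a given resolution and error. This time is attained with vibrational excitation included in the error, and with exponentially fewer pulses than in sequences of equal periods. The analysis also applies to a switchable magnetic gradient that shifts one of the two states.

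Several questions remain open. For coherent $\pi$ gates and for selection in two dimensions, our times exceed the lower bound by factors of 2 and 8, and we do not know the optimal constants. The construction assumes atoms in the motional ground state, as provided by a Mott insulator, whereas thermal atoms have a spread of light shifts. Finally, photon scattering and field noise will limit the usable time in an experiment. The proof of Eq.~(\ref{eq:lower}) bounds the exposure $\int\lambda\,dt$ itself, so it also gives the least amount of light with which a given resolution can be reached.

\section*{Appendix}
Throughout, $C$ denotes constants that depend at most on $r$ and $\eta$.

\subsection*{Adiabatic light ramps}
We use the following estimate twice. Let $\chi(t)$ satisfy $\|\chi\|\ge1$ and
\begin{equation}\label{eq:res}
i\dot\chi-H\chi=z\chi+\zeta
\end{equation}
with a scalar $z(t)$, and put $\hat\chi=\chi/\|\chi\|$. Then the exact solution starting from $\hat\chi$ stays within $\int\|\zeta\|dt$ of $e^{i\vartheta}\hat\chi$, where $|\vartheta-\int\re z\,dt|\le\int\|\zeta\|dt$. Indeed, the component of $(i\partial_t-H)\hat\chi$ along $\hat\chi$ is real and differs from $\re z$ by at most $\|\zeta\|$. We take it as $\dot\vartheta$. The orthogonal component has norm at most $\|\zeta\|$, and Duhamel's formula gives the claim.

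The ramp estimate is a variant of the superadiabatic iteration \cite{Nenciu}. Subtracting a constant from $V$ changes only a phase, so we may assume $\|V\|\le W$. By analytic perturbation theory \cite{Kato}, $\phi$, $E$ and the reduced resolvent $R$ of $H_{\rm m}+\lambda V$ at $E$ extend analytically to complex $\lambda$ within $1/(C\kappa)$ of $[0,1]$. There they obey $\|\phi\|\le2$, $\|\partial_\lambda\phi\|\le C\kappa$ and $\|R\|\le C/\omega$. We choose $\phi$ real for real $\lambda$, so that $\phi^T\phi=1$ and $\phi^T\dot\phi=0$.

For an integer $m\ge1$, choose $\rho=Cm/\omega$ such that $\|R\|\le\rho/(16m)$. The ramp is
\begin{equation}
\lambda(t)=\frac{1}{1+e^{-t/b}},\qquad |t|\le mb,
\end{equation}
with $\lambda=0$ before and $\lambda=1$ afterwards. Here $b=C\kappa\rho$ is large enough that $\lambda(t)$ stays in the above neighbourhood for $|\im t|\le2\rho$. Cauchy's estimate gives $\|\dot\phi\|\le2/\rho$ for $|\im t|\le\rho$. Define $w_0=0$ and
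\begin{equation}
w_{k+1}=iR\left[\dot\phi+\dot w_k+(\dot\phi^Tw_k)w_k\right].
\end{equation}
Then $w_{k+1}-w_k=iRe_k$, where $e_k$ is the difference between the brackets for $k$ and $k-1$.

Fix a real $t$, and let $d_k$ be the supremum of $\|w_{k+1}-w_k\|$ on the disc of radius $(1-k/m)\rho$ around it. We have $d_0\le1/(8m)$. As long as the iterates have norm below $1/4$, Cauchy's estimate gives $\|e_k\|\le(m+1)d_{k-1}/\rho$ on the $k$th disc. Therefore $d_k\le d_{k-1}/8$ and $\|w_{k+1}\|\le8d_0/7<1/4$, which closes the induction. At the centre, $\|e_m\|\le2\cdot8^{-m}/\rho$.

Since $\phi^Tw_m=0$, the vector $\chi=\phi+w_m$ satisfies Eq.~(\ref{eq:res}) with $z=-E-i\dot\phi^Tw_m$ and $\zeta=i(1-\phi\phi^T)e_m$. Hence $\int\|\zeta\|dt\le C\kappa m8^{-m}$. Within $2\rho$ of either end of the ramp, $\phi$ differs from $\phi(0)$ or $\phi(1)$ by at most $C\kappa e^{-m}$. By Cauchy's estimate the same bound holds for $d_0$ at the ends, and thus for $w_m$.

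A ramp of duration $C\kappa m^2/\omega$ therefore maps $\phi(0)$ to $\phi(1)$, up to a phase and an error $\varepsilon\le C\kappa e^{-m}$. The downward ramp is treated in the same way. Both phases are independent of the hold time, as required for their cancellation.

\subsection*{Suppression of aliases}
The first inequality in Eq.~(\ref{eq:block}) holds because rotations preserve distances on the Bloch sphere and period $k$ moves the vector by at most $|\xi|\tau_k$.

For the second, we assume $\theta<\delta$ and $|\xi|\le\Delta$, and show that $|\xi|<g$. By mirror symmetry we may take $\xi\ge0$ and let the precession increase the longitude. Let $\ell_k$ be the latitude during period $k$. Let $a_k,b_k\in[-\pi,\pi]$ be the longitudes at its start and end, so that $\ell_0=J\alpha$ and $a_0=0$.

A tilt moves any point by at most $\alpha$, so the deficits $D_k=\ell_{k+1}-\ell_k+\alpha$ are non-negative. Their sum is $\ell_J\le\theta<\delta$. Using $\alpha\le2\pi\delta/3$, we find
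\begin{equation}\label{eq:lat}
0\le\ell_k<(J-k)\alpha+\delta<\pi/3 .
\end{equation}
The $z$ components of the tilt and of its inverse give
\begin{align*}
\sin\ell_{k+1}-\sin(\ell_k-\alpha)&=\sin\alpha\cos\ell_k\,(1-\cos b_k),\\
\sin(\ell_{k+1}+\alpha)-\sin\ell_k&=\sin\alpha\cos\ell_{k+1}(1-\cos a_{k+1}).
\end{align*}
Both left-hand sides are at most $D_k$. With $\sin\alpha=2\delta$ and Eq.~(\ref{eq:lat}),
\begin{equation}
D_k\ge\delta\max(1-\cos b_k,\;1-\cos a_{k+1}).
\end{equation}
Since $D_k<\delta$ and $|b_J|\le\theta$, all $a_k$ and $b_k$ lie in $(-\pi/2,\pi/2)$. For $k<J$, the angles $a_k$ and $b_k$ belong to different tilts, or else $a_k=0$. The bound on the sum of the deficits then gives $\cos a_k+\cos b_k>1$, and hence $|a_k|+|b_k|<2\pi/3$. The latter also holds for $k=J$, because $\pi/2+\delta<2\pi/3$.

Now $\xi\tau_k=b_k-a_k$ modulo $2\pi$. If $\xi\tau_k\le4\pi/3$, the two sides must be equal. Then $\xi\tau_k<2\pi/3$, and so $\xi\tau_{k+1}<4\pi/3$. The induction starts from $\xi\tau_0\le\Delta2^{-J}\tau\le g\tau<1$. The Bloch vector ${\bf n}$ therefore stays in the hemisphere $n_x>0$ at all times.

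The component $n_y$ is unchanged by the tilts and grows at the rate $\xi n_x$ during precession. It starts at zero and ends below $\delta$. In period $k$ we thus have
\[
n_x\ge1-n_y^2-n_z^2\ge1-\delta^2-[2.1(J-k)+1]^2\delta^2 .
\]
With $\tau_k/\tau\le\frac23\,2^{k-J}$ and $\sum_{j\ge0}2^{-j}(2.1j+1)^2<37$, integration gives $\delta>\xi\tau(1-26\delta^2)$. By Eq.~(\ref{eq:tau}), this means $\xi<g$.

\subsection*{Microwave phases}
We use the following result (Ref.~\cite{Gilyen}, Theorem 3 of the arXiv version; see also Ref.~\cite{Low}). Let $P$ and $Q$ be complex polynomials of degrees at most $L$ and $L-1$, with the parities of $L$ and $L-1$, such that $|P|^2+(1-x^2)|Q|^2=1$ on $[-1,1]$. Then there are diagonal unitaries $Z_j$, independent of $x$, such that $P(x)$ is the upper left entry of $Z_0YZ_1\cdots YZ_L$, where
\[
Y=\begin{pmatrix}x&i\sqrt{1-x^2}\\ i\sqrt{1-x^2}&x\end{pmatrix}.
\]

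Given a real polynomial $S$ of degree $n$, let $L=2n+1$ and
\begin{equation}\label{eq:Phi}
\Phi(s)=\int_0^sS^2\,ds'\Big/\int_0^1S^2\,ds' .
\end{equation}
The polynomials $\Phi/s$ and $(1-\Phi)/(1-s)$ are non-negative on the real line. They therefore equal $|P_1|^2$ and $|Q_1|^2$ for polynomials of degree $n$. The theorem applies to $P=xP_1(x^2)$ and $Q=Q_1(x^2)$, and $|P|^2=\Phi(x^2)$.

We work in the eigenbasis $\ket{\pm}$ of $\sigma_x$, in which diagonal unitaries are rotations about $x$. The block can be written as $M=Z'YZ''$, with $x=\cos(\theta/2)$ and unknown diagonal unitaries $Z'$, $Z''$. Moreover, $Y^\dagger$ is $Y$ conjugated by ${\rm diag}(1,-1)$, which we absorb into the $Z_j$. When $M$ and $M^\dagger$ alternate, the unknown factors cancel between neighbouring blocks, and the outer two contribute only a phase. We rotate $\ket{0}$ to $\ket{+}$ at the start and $\ket{+}$ to $\ket{1}$ at the end. The flip probability is then $\Phi(s)$ with $s=\cos^2(\theta/2)$.

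\subsection*{Flat-top profile}
We build $S$ from an extremal entire function of the type introduced by Akhiezer and Levin. Let $\mathcal E$ be the set of real $u$ with $|u|\le r$ or $|u|\ge1$. For $\im u\ge0$ define
\begin{equation}
\Theta(u)=\int_0^u\frac{(c^2-v^2)\,dv}{\sqrt{(r^2-v^2)(1-v^2)}},
\end{equation}
with the root positive at $v=0$. By the choice of $c$, $\Theta$ is real on $\mathcal E$. On the two gaps its real part is $\pm\Theta(r)$, and its imaginary part is positive with maximum $\gamma(r)$. The function $\Gamma=\im\Theta$, extended by $\Gamma(\bar u)=\Gamma(u)$, is therefore harmonic off $\mathcal E$ and zero on $\mathcal E$. The integrand is $1+O(v^{-2})$ at infinity, so $\Theta-u$ is bounded. The maximum principle then gives $\Gamma\ge|\im u|$.

Let $\mu$ be a positive multiple of $\pi/\Theta(r)$. Then $\cos\mu\Theta$ is real on the whole real axis and extends by reflection to an even entire function of exponential type $\mu$. Its modulus is at most 1 on $\mathcal E$ and equals $\cosh\mu\Gamma$ on the gaps. Put $\tilde S(u)=\cos[\mu\Theta(u)]\sin^2(u)/u^2$. By the Paley--Wiener theorem and Poisson summation,
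\begin{equation}
S\!\left(\cos^2\tfrac\theta2\right)=\sum_{k\in\mathbb Z}\tilde S\!\left(\frac{\theta+2\pi k}{\delta}\right)
\end{equation}
defines a real polynomial of degree $n\le(\mu+2)/\delta$.

For $\theta=\delta u\in[0,\pi]$, the terms with $k\ne0$ contribute at most $\delta^2/4$. Hence $|S|\le4\min(1,u^{-2})$ for $u\in\mathcal E$. Since $|ds|\le\delta^2u\,du/2$, these values of $u$ contribute at most $8\delta^2$ to $\int S^2ds$.

For any $0<\gamma'<\gamma(r)$, there is a fixed interval in $(r,1)$ on which $\Gamma\ge\gamma'$. On it, $|S|\ge e^{\mu\gamma'}/3$ and $|ds|\ge\delta^2u\,du/\pi$. The denominator in Eq.~(\ref{eq:Phi}) is thus at least a constant times $\delta^2e^{2\mu\gamma'}$. Taking the smallest $\mu$ for which the ratio of the two bounds is at most $q$, we obtain $\Phi\ge1-q$ for $\theta\le r\delta$ and $\Phi\le q$ for $\theta\ge\delta$, with
\begin{equation}\label{eq:L}
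L\delta\le\ln(1/q)/\gamma'+C',
\end{equation}
where $C'$ depends only on $r$ and $\gamma'$.

\subsection*{Total error and duration}
Since $\gamma$ is continuous, we can choose $r'>r$, $\gamma'<\gamma(r')$ and $\delta_0>0$ such that
\[
r\le r'(1-26\delta_0^2),\qquad
\gamma(r)\le(1+\eta)(1-26\delta_0^2)\gamma' .
\]
Let $\delta=\min[\delta_0,1/(2J+4)]$. By Eq.~(\ref{eq:block}), targets have $\theta\le r'\delta$ and spectators have $\theta\ge\delta$. We use the above profile with $r'$ in place of $r$ and $q=p/4$. The sequence has $N=2L(J+1)$ light pulses and a total hold time $L\tau$. Equations~(\ref{eq:tau}) and (\ref{eq:L}) give Eq.~(\ref{eq:N}) and the first term of Eq.~(\ref{eq:T}).

Each ideal step leaves the motion in its ground state, and the exact evolution is unitary. The errors of the $2N$ ramps therefore add at most linearly. The amplitude outside the desired final state is at most $\sqrt q+2N\varepsilon$, which equals $\sqrt p$ for $\varepsilon=\sqrt p/(4N)$. This is achieved with $m\le C\ln(\kappa N/p)$. The ramps and the at most $N+1$ rotations give the second term of Eq.~(\ref{eq:T}).

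\subsection*{Lower bound on the addressing time}
Let $u=X/d$, and fix a large radius $u_0$ and a step $0<h<r$. For small $d$, the Dyson series shows that the propagator $\mathcal U(u)$ of Eq.~(\ref{eq:H}) is analytic for $|u|\le u_0+1$. For an initial state $\psi$ common to all wells, the flip probability has the analytic continuation
\[
\mathcal P(u)=\bra{\psi}\mathcal U(\bar u)^\dagger\,\Pi\,\mathcal U(u)\ket{\psi},\qquad \Pi=\ket{1}\!\bra{1}.
\]
The norm of a state grows at a rate of at most $\lambda\max(0,\sup\im V)$, and $\im V=d\,[\partial_xV+O(d)]\im u$. Since $0\le\partial_xV\le F$, only one of the two propagators grows at leading order. Thus
\begin{equation}
|\mathcal P(u)|\le e^{\Lambda|\im u|},\qquad
\Lambda=d\,[F+O(d)]\int_0^T\!\lambda\,dt .
\end{equation}

The difference $f(u)=\mathcal P(u+h)-\mathcal P(u-h)$ obeys $|f|\le p$ for real $u$ with $|u|\le r-h$ or $1+h\le|u|\le u_0$. Let $\Gamma_h(u)=(1+h)\Gamma[u/(1+h)]$, where $\Gamma$ is formed with $r_h=(r-h)/(1+h)$. The function $\ln|f/2|-\Lambda\Gamma_h$ is subharmonic in the disc $|u|<u_0$ slit along these intervals. It is at most $\ln p$ on the slits. It is at most zero on the circle, because $\Gamma_h\ge|\im u|$. By the two-constants theorem \cite{Ransford}, on the gaps
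\begin{equation}\label{eq:two}
\ln|f/2|\le\Lambda(1+h)\gamma(r_h)+(1-\varpi)\ln p .
\end{equation}
Here $\varpi$ is the largest harmonic measure of the circle seen from the gaps. Comparison with the disc slit only along the central interval gives $\varpi=O(1/\ln u_0)$.

Starting from $u=r$, the probability $\mathcal P$ drops by at least $1-2p$ within $j=\lceil(1-r)/(2h)\rceil$ steps of length $2h$. The midpoints of these steps lie in the gap, so $|f|\ge(1-2p)/j$ at one of them. Inserting this in Eq.~(\ref{eq:two}) gives
\[
\liminf_{p,d\to0}\frac{FdT}{\ln(1/p)}\ge\frac{1-\varpi}{(1+h)\gamma(r_h)} .
\]
Letting $u_0\to\infty$ and then $h\to0$ proves Eq.~(\ref{eq:lower}).

\subsection*{Seven-pulse sequence}
The light potential is $-D(t)I({\bf r})$, where $I$ is the in-plane Gaussian profile with unit peak and standard deviation $\sigma=254.8$\,nm. We take $D=(2A/t_p)\sin^2(\pi t/t_p)$, with area $A=3.56$ and $t_p=1.5$\,ms. For $\omega=2\pi\times25$\,kHz, $\omega t_p>235.6$.

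Let $\phi=\phi(0)$, and denote averages in this state by angle brackets. For a real function $f$ and atomic mass $m_a$, we have $\langle fH_{\rm m}f\rangle=\langle|\nabla f|^2\rangle/(2m_a)$. The gap then implies ${\rm Var}f\le x_0^2\langle|\nabla f|^2\rangle$, where $x_0^2=\hbar/(2m_a\omega)<0.0359\,\sigma^2$. Each coordinate thus has variance at most $x_0^2$. Since $|\nabla I|^2\le1/(e\sigma^2)$, the vector $v=(I-\langle I\rangle)\phi$ has norm below 0.115.

For the target, Jensen's inequality gives
\[
\langle I\rangle\ge\exp\left[-\frac{(0.1\alat)^2+2x_0^2}{2\sigma^2}\right]>0.943 .
\]
Every other site is at least $0.9\,\alat$ from the beam axis. There we bound $I$ by the one-dimensional Gaussian along the line joining site and axis, whose second derivative is at most $2e^{-3/2}/\sigma^2$. Taylor's theorem gives $\langle I\rangle<0.1711+0.0081<0.18$.

Let $K$ and $B$ be the compressions of $H_{\rm m}$ and $I-\langle I\rangle$ to the complement of $\phi$, so that $\|K^{-1}\|\le1/\omega$ and $\|B\|\le1$. We use $\chi=\phi+w$, with $w=w_1+w_2$ and
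\[
w_1=DK^{-1}v,\qquad w_2=K^{-1}(i\dot w_1+DBw_1).
\]
The correction $w$ vanishes at both ends of the pulse, and $\|w\|<0.0037$ throughout. Equation~(\ref{eq:res}) holds with $z=D(\langle I\rangle+v^\dagger w)$ and
\[
\zeta=i\dot w_2+DBw_2-D(v^\dagger w)w .
\]
The first two terms have a total norm of at most $\|v\|(|\ddot D|+3D|\dot D|+D^3)/\omega^2$. Therefore
\begin{align*}
\int\|\zeta\|dt&\le\|v\|\,\frac{8\pi A+12A^2+\frac52A^3}{(\omega t_p)^2}+A\|v\|\max\|w\|^2\\
&<7.5\times10^{-4}.
\end{align*}
Up to this error, the pulse is a pure precession by an angle within 0.003 of $A\langle I\rangle$.

We form $M$ by adding a global precession by $\pi-0.09A$. The total angle is within 0.11 of $2\pi$ for the target and within 0.33 of $\pi$ for all other atoms. Hence $1-s\le0.055^2$ and $s\le0.165^2$, respectively. The choice $S=s^2(1-s)$ in Eq.~(\ref{eq:Phi}) gives $L=7$ and
\begin{equation}
\Phi(s)=\sum_{k=5}^7\binom7k s^k(1-s)^{7-k}.
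\end{equation}
For the target, $1-\Phi\le35(1-s)^3<10^{-6}$. For the other atoms, $\Phi\le21s^5<10^{-6}$. Adding amplitudes gives $p\le(10^{-3}+7\times7.5\times10^{-4})^2<4\times10^{-5}$, which is Eq.~(\ref{eq:number}).

\end{document}
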